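\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Up}{\Upsilon}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Conformal Killing forms, distinguished submanifolds, and linearisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For conformal manifolds of Riemannian signature, we classify conformal Killing forms of degree $2\le p\le n-2$, together with the ambient structure, near any component of the zero locus of dimension at least two. Curry, Gover and Snell showed that the zero locus is a distinguished submanifold when the form is normal and its tractor is simple. We assume neither condition.

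We prove that, for some metric in the conformal class, the form is the sum of a Killing form and the Hodge dual of a Killing form, both linear in suitable coordinates. The metric is invariant under an explicit compact group fixing the component, and is arbitrary transverse to the orbits. For Killing forms the same normal form holds at every zero.

Finally we show, on complex projective space, that the dimension bound is sharp. For real analytic data, exceptions can occur only on curves along which the differential and the codifferential of the form are both nonzero.
\end{abstract}

\section{Introduction}

Conformal Killing forms are the higher degree analogues of conformal vector fields. For vector fields in Riemannian signature, the geometry near a zero is well understood. Kobayashi \cite{Ko} showed that the zeros of a Killing field form totally geodesic submanifolds. Belgun, Moroianu and Ornea \cite{BMO} proved that near a non-isolated zero a conformal vector field is Killing for some metric in the conformal class; see also \cite{Fr}. It is then linear in normal coordinates. A form of higher degree has no flow, and much less is known about its zeros.

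Curry, Gover and Snell \cite{CGS} call a submanifold \emph{distinguished} if its tractor second fundamental form vanishes. Their zero locus theorem \cite[Theorems 1.6 and 7.3]{CGS} treats a conformal Killing form $k$ which is normal, meaning that its tractor $\mathbb K=L(k)$ is parallel, and for which $\mathbb K$ is simple. It concludes that the zero locus $\cZ(k)$ consists of isolated points or is distinguished. They ask, at the end of \cite{CGS}, whether normality is needed above degree one. Simple parallel tractors were studied earlier through conformal holonomy \cite{AL}. Recently Kry\'nski \cite{Kr} showed, without normality, that the regular zero curves of self-dual solutions on anti-self-dual four-manifolds are conformal circles.

Here we remove both hypotheses and strengthen the conclusion. We show that a zero locus of dimension at least two forces a large group of conformal symmetries, and we describe all solutions near it.

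\subsection{Main results and an overview of the proofs}

Throughout, $(M,\cc)$ is a smooth connected conformal manifold of Riemannian signature and dimension $n$. We take $2\le p\le n-2$ and put $q=n-p$. A \emph{conformal Killing form} is a $p$-form $k$, of conformal weight $p+1$, such that
\begin{equation}\label{CK}
\nabla_Xk=\iota_X\phi+\e_X\nu
\end{equation}
for some forms $\phi$ and $\nu$. Here $\iota_X$ and $\e_X$ are interior and exterior multiplication. It is a \emph{Killing form} for the chosen metric if $\nu=0$.

For a constant form $\psi$ of degree at least three on Euclidean space $(\R^n,g_0)$, let $\g(\psi)\subset\so(n)$ be the Lie algebra generated by the 2-forms $\psi(V_1,\dots,V_j,\cdot,\cdot)$. We view its elements as linear vector fields.

\begin{defn}
A pair $(g,k)$ is \emph{linear} near a point $o$ if there are coordinates $x$ centred at $o$, and constant forms $\phi_o$ and $\chi_o$ of degrees $p+1$ and $q+1$, such that
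\begin{equation}\label{linear}
k=\iota_x\phi_o+\star_g\,\iota_x\chi_o,\qquad g=g_0+h,\qquad \cL_\xi h=0,\quad \iota_\xi h=0\quad(\xi\in\g).
\end{equation}
Here $\g$ is the Lie algebra generated by $\g(\phi_o)$ and $\g(\chi_o)$.
\end{defn}

\begin{thm}\label{main}
Let $k\not\equiv0$ be a conformal Killing form on $(M,\cc)$.
\begin{enumerate}
\item Each component $\Sigma$ of $\cZ(k)$ is an isolated point or a distinguished submanifold with $T\Sigma=\ker\nabla k$.
\item If $\dim\Sigma\ge2$, then near each point of $\Sigma$ there is a metric $g\in\cc$ for which $(g,k)$ is linear.
\item Conversely, in any linear pair $\iota_x\phi_o$ and $\iota_x\chi_o$ are Killing forms for $g$, and $k$ is a conformal Killing form.
\end{enumerate}
\end{thm}

Part 1 is preliminary, and the substance is in part 2. By Lemma \ref{algebra}, $\g$ integrates to a compact group $G$, which acts by isometries of $g$ and has $\Sigma$ as its fixed set. If $3\le p\le n-3$, then $G$ is a product of special orthogonal groups. Off the axes, $g$ is then a multiply warped product of round spheres over an arbitrary base. In degrees $2$ and $n-2$, adjoint groups of compact simple Lie algebras occur as well. That Killing forms lift to warped products is known \cite{KKK}; the point here is that the zeros force this structure.

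For Killing forms there is no restriction on the zero.

\begin{thm}\label{killing}
If $k$ is a Killing form for $g$ and $k(o)=0$, then $(g,k)$ is linear near $o$, with $\chi_o=0$.
\end{thm}

For conformal Killing forms the bound $\dim\Sigma\ge 2$ cannot be lowered.

\begin{thm}\label{curves}
\begin{enumerate}
\item On $\mathbb{CP}^N$, $N\ge2$, with the Fubini--Study metric, there is a conformal Killing 2-form which vanishes along a geodesic and is not linear there for any conformally related metric.
\item Suppose that $\cc$ and $k$ are real analytic, and that $o$ lies on a one-dimensional component of $\cZ(k)$. If $dk(o)=0$ or $d{\star k}(o)=0$, then $(g,k)$ is linear near $o$ for some $g\in\cc$.
\end{enumerate}
\end{thm}

In the setting of \cite{CGS}, normality can be dropped and simplicity is needed only at one point.

\begin{cor}\label{simple}
Suppose that $k\not\equiv0$ is a conformal Killing form and that $\mathbb K$ is simple at a non-isolated zero $o$. Then $\mathbb K(o)$ is spacelike or timelike, and the component $\Sigma$ through $o$ has codimension $d=p+1$ or $d=q+1$, respectively. If $\dim\Sigma\ge2$, then near $o$ some metric in $\cc$ takes the form $g_B+\rho^2g_{S^{d-1}}$ off $\Sigma=\{\rho=0\}$, and $k$, respectively $\star k$, is a constant multiple of $\rho^d\,\mathrm{vol}_{S^{d-1}}$.
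\end{cor}

\begin{rem}
(i) It is stated in \cite[Theorem 7.3]{CGS} that a timelike $\mathbb K$ admits no zeros. This needs correcting, because the $\mathbb W$-slot contributes negatively to the tractor norm. The Euclidean form $x^\flat\wedge dx_1\wedge\dots\wedge dx_{p-1}$ has a parallel simple timelike tractor and vanishes on $\R^{p-1}$.

(ii) We do not know whether analyticity is needed in part 2 of Theorem \ref{curves}. We make no claim about the geometry near an isolated zero of a form that is not Killing.
\end{rem}

Section \ref{zeros} treats the zero locus. In Section \ref{scale} we construct a metric for which $k$ splits into Killing and closed parts. In Section \ref{symm} we show that a Killing form with a zero generates Killing fields. Section \ref{normal} assembles the normal form, and Section \ref{curve-sec} deals with curves.

\section{Conventions and background}\label{conv}

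Our arguments are local, so we assume $M$ oriented. We identify vectors with 1-forms and sum over an orthonormal frame $e_a$. With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the curvature acts on forms by $R(e_a,e_b)=R_{abcd}\e_c\iota_d$. Put
\[
R^+_X=\e_bR(X,e_b),\qquad R^-_X=\iota_bR(X,e_b),\qquad \cR=\e_aR^-_a,\qquad \delta=\iota_a\nabla_a .
\]
In \eqref{CK} we have $\phi=dk/(p+1)$ and $\nu=\delta k/(q+1)$. Up to signs, the Hodge star interchanges $(\iota,\phi,p,R^-)$ with $(\e,\nu,q,R^+)$. The word ``dually'' refers to this symmetry.

A 1-form $\Up$ defines the Weyl connection $D_XY=\nabla_XY+\Up(X)Y+\Up(Y)X-\la X,Y\ra\Up$. For $\Up=df$ this is the Levi-Civita connection of $e^{2f}g$. On weighted $p$-forms,
\begin{equation}\label{change}
D_Xk=\nabla_Xk+\iota_X\e_\Up k+\e_X\iota_\Up k .
\end{equation}

Differentiating \eqref{CK} gives
\begin{equation}\label{ricci}
R(X,Y)k=\iota_Y\nabla_X\phi-\iota_X\nabla_Y\phi+\e_Y\nabla_X\nu-\e_X\nabla_Y\nu .
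\end{equation}
Its contractions are
\begin{equation}\label{prol}
p\nabla_X\phi=R_X^+k-\e_Xd\nu,\qquad q\nabla_X\nu=R^-_Xk-\iota_X\delta\phi,\qquad q\,d\nu+p\,\delta\phi=\cR k .
\end{equation}
Since $Y\mapsto R(X,Y)X$ is symmetric,
\begin{equation}\label{anti}
\iota_XR^-_X=-R^-_X\iota_X,\qquad \e_XR^+_X=-R^+_X\e_X .
\end{equation}

We use the following known results.
\begin{itemize}
\item[(A)] In dimension $r\ge3$, a conformal Killing form of degree between $1$ and $r-1$ is determined by its 2-jet at a point \cite{Se,GS}. In particular, no nonzero solution on $\R^r$ is a homogeneous cubic.
\item[(B)] Conformal circles are the solutions of $D_uu=0$, $\nabla_u\Up=\Up(u)\Up-\frac12|\Up|^2u+P(u)$, where $u$ is the velocity and $P$ is the Schouten tensor. Locally each is a geodesic of a metric in $\cc$ with $P(u)=0$ \cite{FS,BE}.
\item[(C)] A submanifold is distinguished if and only if every conformal circle whose 2-jet lies in it stays in it locally. It is then umbilic \cite[Theorem 1.3]{CGS}, \cite{Be}.
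\item[(D)] Let $\g\subsetneq\so(N)$ act irreducibly on $N$, and let $\psi\ne0$ be a 3-form with $\iota_X\psi\in\g$ for all $X$. Then $N$ is the adjoint representation of a compact simple Lie algebra and $\psi$ is a multiple of its Cartan form \cite{Na,OR}.
\end{itemize}

\begin{lem}\label{algebra}
Let $\psi$ have degree at least three. There is an orthogonal splitting $\R^n=N_0\oplus N_1\oplus\cdots$ such that $\psi=\sum_{j\ge1}\psi_j$, where $\psi_j$ is a nonzero form on $N_j$, and $\g(\psi)=\bigoplus\g(\psi_j)$. For each $j\ge1$, either $\g(\psi_j)=\so(N_j)$, or $\psi_j$ is a multiple of the Cartan 3-form of a compact simple Lie algebra $N_j$.
\end{lem}
\begin{proof}
Split $\R^n$ into the trivial summand $N_0$ and irreducible summands for $\g(\psi)$. Invariance of the summands says that $\psi$ has no mixed components. In degree three, apply (D) to each $\psi_j$. In higher degree, $\psi_j$ contracts to a nonzero 3-form with nontrivial kernel. Cartan forms have trivial kernel, so (D) forces $\g(\psi_j)=\so(N_j)$.
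\end{proof}

\section{The zero locus}\label{zeros}

\begin{lem}\label{ode}
Let $v$ be the velocity of a unit speed geodesic along which the Ricci tensor vanishes. Then $\nabla_v^3k$ is a linear combination of $k$ and $\nabla_vk$, with smooth endomorphisms as coefficients.
\end{lem}
\begin{proof}
Write $\equiv$ for equality modulo such combinations. The two terms of \eqref{CK} are orthogonal, so $\iota_v\phi\equiv0\equiv\e_v\nu$. Put $\alpha=R_v^-\phi$ and $\beta=R^+_v\nu$. Along the geodesic, the first Bianchi identity gives
\[
R^-_v=-\tfrac12R_{vcef}\e_c\iota_e\iota_f,\qquad \cR=-\tfrac12R_{acef}\e_a\e_c\iota_e\iota_f .
\]
Using \eqref{CK} and the anticommutation relations, we obtain
\[
\e_bR_v^-\nabla_bk=-(p-1)\alpha-\beta,\qquad \e_b\cR\nabla_bk=(p-1)\cR\phi,\qquad \iota_v\cR\phi\equiv2\alpha .
\]
Commuting derivatives and using the second identity in \eqref{prol},
\[
q\nabla_vd\nu\equiv q\beta+\e_bR^-_v\nabla_bk-\nabla_v\delta\phi+\iota_vd\delta\phi .
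\]
The third identity in \eqref{prol} gives $p\,d\delta\phi\equiv(p-1)\cR\phi$ and $q\nabla_vd\nu+p\nabla_v\delta\phi\equiv0$. Hence
\[
\nabla_v\delta\phi\equiv\tfrac{p-2}{p}\alpha-\tfrac{q-1}{p-1}\beta,\qquad\text{and dually}\qquad
\nabla_vd\nu\equiv\tfrac{q-2}{q}\beta-\tfrac{p-1}{q-1}\alpha .
\]
Substituting these into $q\nabla_vd\nu+p\nabla_v\delta\phi\equiv0$ gives
\[
(n-2)\Big(\frac{\alpha}{q-1}+\frac{\beta}{p-1}\Big)\equiv0 .
\]
By \eqref{anti}, $\iota_v\alpha\equiv0\equiv\e_v\beta$. Applying $\iota_v\e_v$ to the last display therefore gives $\alpha\equiv0$, and then $\beta\equiv0$. So $\nabla_v\delta\phi\equiv0\equiv\nabla_vd\nu$. Finally, \eqref{prol} expresses $\nabla_v^2k$ linearly in $k$, $d\nu$ and $\delta\phi$, with constant coefficients on the last two. Differentiate once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
By (B), a conformal circle is a geodesic of a metric with $P(u)=0$. A further rescaling, trivial to first order along the curve, makes all of $P$ vanish there. Lemma \ref{ode} therefore shows:
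\begin{itemize}
\item[($*$)] if $k=O(t^3)$ at a point of a conformal circle, then $k$ vanishes along that circle.
\end{itemize}
At a zero of $k$, \eqref{prol} gives $\nabla^2_{X,Y}k=\frac1q(\iota_Y\e_X-\e_Y\iota_X)\delta\phi$. For a unit vector $v$, the operator $\iota_v\e_v-\e_v\iota_v$ is an involution. So at a zero,
\begin{equation}\label{refl}
\nabla^2_{v,v}k=0\ \text{ for one unit vector }v\quad\Longrightarrow\quad\nabla^2k=0 .
\end{equation}

Let $o$ be a non-isolated zero. As in \cite{BMO}, take zeros $\exp_o(t_jv_j)$ with $t_j\to0$ and unit vectors $v_j\to v$. Then
\[
\nabla_{v_j}k+\tfrac12t_j\nabla^2_{v_j,v_j}k=O(t_j^2)\quad\text{at }o .
\]
Hence $\nabla_vk=0$ and $\nabla^2_{v,v}k=-\nabla_wk$ for some $w\perp v$. So $k=O(t^3)$ along a curve with velocity $v$ and acceleration $w$. Rescale the metric so that this curve has zero acceleration at $o$. By \eqref{refl}, $\nabla^2k(o)=0$, and so $\nabla k(o)\ne0$ by (A).

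Let $m=\dim\ker\nabla k(o)$. By ($*$), the solutions of (B) with $\Up(0)=0$ and initial velocity in $\ker\nabla k(o)$ lie in $\cZ(k)$. They fill an $m$-dimensional submanifold through $o$. By the implicit function theorem, $\cZ(k)$ is contained near $o$ in an $m$-dimensional submanifold. The two therefore agree near $o$. Thus the component $\Sigma$ is a submanifold with $T\Sigma=\ker\nabla k$. It is distinguished by ($*$) and (C).
\end{proof}

Locally we may choose $g\in\cc$ so that the umbilic submanifold $\Sigma$ is totally geodesic. Then \eqref{refl} gives
\begin{equation}\label{minimal}
k=0,\qquad\nabla^2k=0\qquad\text{along }\Sigma .
\end{equation}
In particular $\phi$ and $\nu$ are parallel along $\Sigma$.

\section{Existence of a Killing scale}\label{scale}

In this section $\dim\Sigma\ge2$ and $g$ satisfies \eqref{minimal}. Our aim is the following.

\begin{prop}\label{split}
Near each point of $\Sigma$ there are a metric in $\cc$ and a decomposition $k=k_1+k_2$ such that $k_1$ and $\star k_2$ are Killing forms vanishing on $\Sigma$.
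\end{prop}

\subsection{Framed curves}

We need a variant of conformal circles which is intrinsic to umbilic submanifolds. For orthonormal $v,w$ orthogonal to $u$, set
\[
2\mathsf p(u)=R(u,v)v+R(u,w)w-\la R(v,w)w,v\ra u+\la R(u,w)w,v\ra v+\la R(u,v)v,w\ra w .
\]
The Weyl--Schouten decomposition shows that, as a 1-form, $\mathsf p(u)$ is $P(u)$ plus a conformally invariant term. A \emph{framed curve} is a curve with velocity $u$, together with fields $v,w,\Up$ along it, such that $u,v,w$ are orthogonal, $v,w\neq0$, and
\begin{equation}\label{framed}
D_uu=D_uv=D_uw=0,\qquad \nabla_u\Up=\Up(u)\Up-\tfrac12|\Up|^2u+\mathsf p(u).
\end{equation}
Here $\mathsf p$ is computed from $v/|v|$ and $w/|w|$. As for (B), this system is conformally invariant, with $\Up$ replaced by $\Up-df$ for the metric $e^{2f}g$.

\begin{lem}\label{intrinsic}
A framed curve of an umbilic submanifold $L$, $\dim L\ge3$, is a framed curve of $M$ once $\Up$ is extended to the normal bundle by the mean curvature.
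\end{lem}
\begin{proof}
By invariance we may assume that $L$ is totally geodesic. The curvatures of $L$ and $M$ then agree on triples of tangent vectors.
\end{proof}

Fix local orthonormal fields $v,w$ tangent to $\Sigma$. For $u$ normal to $\Sigma$, let $\gamma_u$ be the framed curve with initial data $(u,v,w,\Up=0)$. We call it a \emph{ray}. Since $\gamma_{tu}(1)=\gamma_u(t)$, the map $u\mapsto\gamma_u(1)$ is a diffeomorphism onto a tube $\{\gamma_u(t):|u|=1,\ 0\le t<\epsilon\}$. The fields $\Up$ along the rays define a smooth 1-form on the tube, and we write $D$ for its Weyl connection. Let $\pi$ be the projection of the tube onto $\Sigma$ along the rays.

For a unit normal $u$, put
\[
H_u=\{X:\ \iota_X\iota_u\phi=0,\ \e_X\e_u\nu=0\}\supset T\Sigma\oplus\R u .
\]
Call $u$ \emph{generic} if $r=\dim H_u$ is locally constant near $u$. Generic normals form a dense open set, and $r\ge3$. For generic $u$,
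\begin{equation}\label{abel}
\iota_{X'}\iota_X\phi=0,\qquad\e_{X'}\e_X\nu=0\qquad(X,X'\in H_u).
\end{equation}
To see this, extend $X$ to a smooth section $X(y)\in H_y$, for all vectors $y$ near $u$. Differentiate $\iota_{X(y)}\iota_y\phi=0$ in any direction $Z$ and apply $\iota_{X'}$. This gives $\iota_{X'}\iota_X\iota_Z\phi=0$, which suffices as $\deg\phi\ge3$. The second identity is dual.

Let $H$ be the $D$-parallel transport of $H_u$ along $\gamma_u$, and let $S=H^\perp$.

\subsection{Propagation along the rays}

For any orthogonal splitting $H\oplus S$ with $\dim H=r\ge3$, let $\omega^a$ be the component of a form $\omega$ in $\Lambda^aH\otimes\Lambda S$. Put
\[
\omega^\md=\omega^1+\dots+\omega^{r-1},\qquad K(Y)=(\iota_Yk^0,\ \e_Yk^r).
\]
Let the indices $h,i,j,l$ refer to $H$, and write
\[
\tau_{ijl}=(R(e_i,e_j)e_l)^S=\tau^\circ_{ijl}+g_{jl}\theta_i-g_{il}\theta_j,
\]
with $\tau^\circ$ trace-free. We denote the corresponding components of $\nabla_hR$ by $\nabla_h\tau$, $\nabla_h\tau^\circ$ and $\nabla_h\theta$.

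\begin{lem}\label{tau}
At every point, and for every such splitting, $K(\tau^\circ_{ijl})$ is a universal bilinear expression in $R$ and $k^\md$.
\end{lem}
\begin{proof}
Take $\ell,z\in H\otimes\mathbb C$ with $\ell\ne0$ null and $z\perp\ell$. Equations \eqref{ricci} and \eqref{prol} give
\[
\e_\ell\iota_\ell\big(R(\ell,z)-\tfrac1p\iota_zR^+_\ell-\tfrac1q\e_zR^-_\ell\big)k=0 .
\]
Put $J=(R(\ell,z)\ell)^S=\tau^\circ(\ell,z,\ell)$. Since $\iota_\ell k^0=\iota_zk^0=0$, we have
\[
\iota_\ell R(\ell,z)k^0=\iota_\ell\iota_zR^+_\ell k^0=-\iota_Jk^0,\qquad\iota_\ell R^-_\ell k^0=0 .
\]
So $k^0$ contributes $-\frac{p-1}p\e_\ell\iota_Jk^0$. Dually, $k^r$ contributes $\frac{q-1}q\iota_\ell\e_Jk^r$. These terms have $H$-degrees $1$ and $r-1$, which are different. Hence both entries of $K(J)$ are bilinear in $R$ and $k^\md$. The tensors $(\ell\wedge z)\otimes\ell$ span the space of trace-free tensors with the symmetries of $\tau$, because this space is irreducible under $\mathrm O(r,\mathbb C)$.
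\end{proof}

On a generic ray, $K(0)=0$, and $K'(0)$ is injective on $S$ by the definition of $H_u$.

\begin{lem}\label{gronwall}
Suppose that $K(t)$ is injective on $S$ for $0<t\le t_1$ along a generic ray. Then on this interval $k^\md=0$ and $(D_Xk)^\md=0$ for all $X\in H$.
\end{lem}
\begin{proof}
We have $|K(t)Y|\ge ct|Y|$ for $Y\in S$. Rescale so that $\Up=0$ along the ray. This preserves \eqref{minimal} at $t=0$. Now $D=\nabla$ and $\mathsf p(u)=0$ along the ray. The $S$-component of the latter equation is
\[
2\theta_u=-\tau^\circ(u,v,v)-\tau^\circ(u,w,w).
\]
A rescaling by $f$, with $f$ and $df$ zero along the ray, changes $\theta_i$ by $-(\nabla_i\nabla f)^S$. By choosing the transverse second and third derivatives of $f$, we arrange that $\theta_i=0$ and $\nabla_{(i}\theta_{j)}=0$ along the ray for $e_i,e_j\perp u$. The trace of the second Bianchi identity on $H$ reads
\[
(r-2)(\nabla_h\theta_i-\nabla_i\theta_h)=-\nabla_j\tau^\circ_{hij}.
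\]
Together with the derivatives along the ray of the conditions on $\theta$, this shows that $|\tau|\le C|\tau^\circ|$ and $|\nabla_H\tau|\le C|\nabla_H\tau^\circ|$.

Let $\eta_a$, for $a=0,1,2$, consist of the components $(\nabla^ak)^\md$ with all derivative indices in $H$. By \eqref{minimal} and \eqref{abel}, $\eta=(\eta_0,\eta_1,\eta_2)$ vanishes at $t=0$. Lemma \ref{tau}, and its derivative for a splitting that is parallel at the point, give
\[
t|\tau^\circ|\le C|\eta_0|,\qquad t|\nabla_H\tau^\circ|\le C(|\tau^\circ|+|\eta_0|+|\eta_1|).
\]
Since $|\eta_0(t)|\le t\sup_{[0,t]}|\eta_1|$, we obtain
\begin{equation}\label{taubound}
|\tau|+t|\nabla_H\tau|\le C\sup\nolimits_{[0,t]}|\eta| .
\end{equation}

Now consider $U_{ijl}=(\nabla_i\nabla_j\nabla_lk)^\md$. The Ricci identities give
\begin{align*}
U_{ijl}-U_{jil}&=\big(R(e_i,e_j)\nabla_lk-\nabla_{R(e_i,e_j)e_l}k\big)^\md,\\
U_{ijl}-U_{ilj}&=\big((\nabla_iR)(e_j,e_l)k+R(e_j,e_l)\nabla_ik\big)^\md .
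\end{align*}
The block diagonal part of a skew endomorphism preserves $H$-degree, and $|k|\le Ct$. So both differences are bounded by $C(|\eta|+|\tau|+t|\nabla_H\tau|)$.

In its last index, $U$ has the form prescribed by \eqref{CK}. A totally symmetric tensor of this form would define a cubic conformal Killing form on $H$, with values in $\Lambda S$, and so vanishes by (A). By linear algebra, $|U|$ is therefore bounded by the two differences. With \eqref{taubound} this gives $|\eta'(t)|\le C\sup_{[0,t]}|\eta|$. Hence $\eta=0$ by Gronwall's inequality.
\end{proof}

Let $\mathcal U$ be an open set of unit normals whose closure is compact and consists of generic normals. Call $\{\gamma_u(t):u\in\mathcal U,\ 0<t<\epsilon\}$ a \emph{sector}. The union of all sectors is dense in the tube. In the rest of this section, $\phi$ and $\nu$ are defined using $D$.

\begin{lem}\label{sector}
On a sector, $k=k^0+k^r$ and $K$ is injective on $S$. The distribution $H$ is integrable, with $D$-totally geodesic leaves. Moreover
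\begin{equation}\label{parts}
D_Yk^0=\iota_Y\phi,\qquad D_Yk^r=\e_Y\nu,\qquad (D_XK)(Y)=K(D_YX)
\end{equation}
for all vectors $Y$ and all sections $X$ of $H$.
\end{lem}
\begin{proof}
Let $t_1\le\epsilon$ be maximal such that $K$ is injective on $S$ for $u\in\overline{\mathcal U}$ and $0<t<t_1$. By compactness $t_1>0$. Lemma \ref{gronwall} applies for $t<t_1$, so there $k=k^0+k^r$.

For $X\in H$, the components of $D_Xk$ of degrees $1$ and $r-1$ vanish. This says that $K((D_Xe_i)^S)=0$, so $D_XH\subset H$. The vanishing of $(\iota_X\phi+\e_X\nu)^\md$ for all $X\in H$ also gives $\phi=\phi^0+\phi^1$ and $\nu=\nu^{r-1}+\nu^r$. For any $Y$, the forms $D_Yk^0$ and $\iota_Y\phi$ thus have degrees at most $1$, while $D_Yk^r$ and $\e_Y\nu$ have degrees at least $r-1$. This proves the first two identities in \eqref{parts}. The third follows by differentiating $K(X)=0$.

Take $X=u$, the velocity field of the rays. Then $D_uK=K\circ Du$, and $Du$ is smooth for $0<t<\epsilon$. If $t_1<\epsilon$, the rank of $K$ is therefore constant on $(0,t_1]$ for every $u\in\overline{\mathcal U}$. By compactness this contradicts the maximality of $t_1$.
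\end{proof}

\subsection{The proof of Proposition \ref{split}}

We first show that $d\pi(S)=0$ on a sector. The leaves of $H$ are umbilic, with mean curvature $\Up|_S$. By Lemma \ref{intrinsic} and uniqueness, the rays are framed curves of the leaves.

Let $Y$ be a local section of $S$ whose flow $\varphi_\lambda$ preserves $H$. Such sections exist with any prescribed value at a point. For $X\in H$ we have $D_XY=(D_YX)^S$, and so \eqref{parts} gives
\begin{equation}\label{proj}
D_XY\in S,\qquad K(D_XY)=(D_XK)(Y).
\end{equation}
With $X=u$ this is a linear differential equation, so it continues $Y$ along a ray to all of $(0,\epsilon)$.

On $H$ we have $\cL_Yg=-2\Up(Y)g$. Thus $\varphi_\lambda$ maps leaves conformally to leaves. By Lemma \ref{intrinsic}, it carries the ray to a family of framed curves of $M$, with covectors $\Up_\lambda$ say. Let $\zeta$ be the $\lambda$-derivative of $\Up_\lambda-\Up$ at $\lambda=0$. On $S$ both covectors equal the mean curvature, so $\zeta|_S=0$. On a leaf, $\varphi_\lambda^*g=e^{2f_\lambda}g$ and $\varphi_\lambda^*\Up_\lambda=\Up-df_\lambda$, with $\dot f_0=-\Up(Y)$. So $\zeta|_H=-\iota_Yd\Up|_H$. Consequently
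\[
(Y,\ D_uY,\ D_vY,\ D_wY,\ \zeta)
\]
solves the linearisation of \eqref{framed} along the ray for $0<t<\epsilon$. This linear system is regular at $t=0$, so the solution extends smoothly there.

We compute its initial values. Since $K(0)=0$, equation \eqref{proj} with $X=u$ gives $K'(0)Y(0)=0$. So $Y(0)=0$, and hence $\zeta(0)=0$. The forms $\iota_v\phi$ and $\e_v\nu$ vanish at $t=0$, so $D_vK=O(t)$ by \eqref{parts}. Then \eqref{proj} gives $|D_vY|\le C|Y|\to0$, and likewise for $w$. Finally $D_uY(0)\in S$ is normal to $\Sigma$. Thus $Y$ is the variation field of a family of rays with a fixed initial point, and $d\pi(Y)=0$.

Now let $s$ be the pullback by $\pi$ of a coordinate function on $\Sigma$. Choose the metric in $\cc$ for which $e=\nabla s$ has unit length. On each sector $e$ lies in $H$. Since $\nabla_ee=0$, the umbilic leaves have zero mean curvature in this metric. So the 1-form $\Up$ relating $D$ to the new Levi-Civita connection lies in $H$, and $\iota_\Up k^0=0=\e_\Up k^r$. By \eqref{change} and \eqref{parts}, $k^0$ and $\star k^r$ are Killing forms. The smooth forms
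\[
k_1=\iota_e\e_ek,\qquad k_2=\e_e\iota_ek
\]
agree with $k^0$ and $k^r$ on every sector. The proposition follows by density. \qed

\section{Killing forms with a zero}\label{symm}

Let $k$ be a Killing form of degree $p\ge2$ with $k(o)=0$. Use normal coordinates $x$ at $o$, and put $\phi_o=\phi(o)$.

\begin{prop}\label{fields}
The linear vector fields in $\g(\phi_o)$ are Killing fields near $o$.
\end{prop}

\subsection{Radial identities}

Trivialise $TM$ by radial parallel transport, and write $\nabla=\partial+\Gamma$. Let $A(x)$ be the matrix that converts coordinate components into frame components, so $g=A^TA$ in coordinates. Let $E=\nabla F$, where $F=|x|^2/2$. The symmetric endomorphism $Q=\nabla E$ equals $I+(\partial_EA)A^{-1}$. Put $\beta=\iota_x\phi_o$, and now let $H=\ker\beta$ and $S=H^\perp$. These subspaces are constant along rays.

The contraction of $k$ with the velocity of a geodesic is parallel, so $\iota_Ek=0$. Differentiating gives
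\begin{equation}\label{shape}
\iota_{QX}k=\iota_X\nabla_Ek .
\end{equation}
Since $Q=I+A^{-T}\partial_EA^T$, this integrates along rays to
\begin{equation}\label{radial}
k(X,\cdots)=\beta(A^TX,\cdots)
\end{equation}
in frame components. Comparing kernels in the first and second slots shows that $\ker k=H$ and $A^TH=H$. Thus $A$ and $Q$ preserve $S$. By symmetry $Q$ preserves $H$, and therefore so does $A$.

For constant frame vectors $V=(V_1,\dots,V_{p-1})$, define a vector field by $\xi_V=k(V,\cdot)$. By \eqref{radial}, in coordinates $\xi_V$ is the linear field $\phi_o(x,V,\cdot)$. These fields generate $\g(\phi_o)$, and
\begin{equation}\label{dxi}
\la\nabla_X\xi_V,X'\ra=\phi(X,V,X')+\sum\nolimits_ik(V_1,\dots,\nabla_XV_i,\dots,V_{p-1},X').
\end{equation}

Let $\mathcal C(k)$ be the \emph{centroid} of $k$, consisting of the endomorphisms $L$ of $S$ with $k(LX,Y,\dots)=k(X,LY,\dots)$. For $p\ge3$ it is a commutative algebra, as one sees by moving endomorphisms among three slots. The next lemma applies both to $k$ and to the Euclidean Killing form $\beta$.

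\begin{lem}\label{local}
Consider a Killing form $k$ on an open set where $H=\ker k$ has constant rank.
\begin{enumerate}
\item For $Z,Z'\in H$ we have $\iota_Z\iota_{Z'}\phi=0$, and $H$ is totally geodesic. The endomorphism $L_ZX=(\nabla_XZ)^S$ of $S$ lies in $\mathcal C(k)$, and $\nabla_Zk=k(L_Z\,\cdot,\cdots)$.
\item Let $p\ge3$, and let $S=S_1\oplus S_2$ be a smooth orthogonal splitting with $k=k_1+k_2$ and $k_j\in\Lambda^pS_j$. Then the splitting is parallel for the induced connection on $S$.
\end{enumerate}
\end{lem}
\begin{proof}
For a section $Z$ of $H$ we have $\iota_{\nabla_XZ}k=\iota_X\iota_Z\phi$. Applying $\iota_{Z'}$ gives $\iota_{Z'}\iota_Z\phi=0$, and the rest of part 1 follows.

For part 2, let $b_X$ be the skew endomorphism of $S$ given by the off-diagonal part of $\nabla_X$. For $Y\in S_1$ and $Z\in S_2$, differentiating $k(Y,Z,\cdots)=0$ gives
\begin{equation}\label{block}
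\phi(X,Y,Z,\cdots)=-k_2(b_XY,Z,\cdots)-k_1(Y,b_XZ,\cdots).
\end{equation}
In the remaining slots, the two terms on the right are forms on $S_2$ and on $S_1$ respectively. If $X\in H$, the left side is $k(L_XY,Z,\cdots)$. This vanishes, because $L_X$ commutes with the projection onto $S_1$, which lies in $\mathcal C(k)$. So $b_X=0$.

Let $X\in S_1$; the case $X\in S_2$ is symmetric. If $p\ge4$, fill the remaining slots with $W_1,W_2,\ldots\in S_2$. Interchanging $X$ and $W_1$, and using \eqref{block} again, shows that the left side vanishes. So $b_X=0$.

If $p=3$, the same interchange gives
\[
\la b_XU,Y\ra=k_1(y,X,Y),\qquad\text{where }U=k_2(Z,W,\cdot),\quad y=b_WZ,\quad W\in S_2 .
\]
Thus $LX=b_XU$ is a skew endomorphism of $S_1$ with $Ly=0$. Taking $X=Y$ and $Z=U$ in \eqref{block} gives $k_1(Y,LY,\cdot)=0$. Polarising with $y$ gives $k_1(y,LX,\cdot)=0$, that is, $L^2=0$. So $L=0$. The vectors $U$ span $S_2$, and hence $b_X=0$.
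\end{proof}

\subsection{Degree at least three}

By \eqref{radial}, $A^T|_S\in\mathcal C(\beta)$, and hence $Q|_S\in\mathcal C(\beta)$. The symmetric elements of $\mathcal C(\beta)$ are spanned by the projections $P_j$ onto the summands of an orthogonal splitting $S=\bigoplus S_j$. On a dense open cone, $H$ and the $P_j$ are locally smooth, and we work there. Integrating $\partial_EA=(Q-I)A$ gives
\[
A|_S=\sum a_jP_j,\qquad k=\sum a_j\beta_j,\qquad a_j>0,
\]
where $\beta_j=\beta|_{S_j}$. In particular $\mathcal C(k)=\mathcal C(\beta)$. Write $L^0_Z$ for the endomorphisms of Lemma \ref{local} associated with $\beta$.

For a coordinate vector $X$, let $\gamma_X$ be the $S\times S$ block of $\Gamma_X$. We claim that $\gamma=0$. By Lemma \ref{local}, applied to $k$ and to $\beta$, each $\gamma_X$ preserves every $S_j$. Since $\nabla$ is torsion-free,
\begin{equation}\label{torsion}
(\partial_XA)Y-(\partial_YA)X+\Gamma_XAY-\Gamma_YAX=0 .
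\end{equation}
We take the $S$-component of this for $Y\in S_j$, in three cases.

If $X\in S_i$ with $i\ne j$, we get $da_j(X)Y+a_j\gamma_XY=0$. As $\gamma_X$ is skew, it vanishes on $S_j$.

If $X\in S_j$, the unique skew solution is $\gamma_XY=\la y,Y\ra X-\la X,Y\ra y$, where $y=P_j\,d\log a_j$. The equation $\iota_X\nabla_Xk=0$, restricted to $S_j$, then becomes $\iota_X\e_X\iota_y\beta_j=0$. Summing over a basis of $S_j$ gives $(\dim S_j-p+1)\,\iota_y\beta_j=0$. So $y=0$.

If $X\in H$, put $\Lambda=\sum(\partial_X\log a_j)P_j$. Then \eqref{torsion} gives $\gamma_X=L_{AX}-L^0_X-\Lambda$, which lies in the centroid. So $\gamma_X$ acts on $k$ as $-p\,k(\gamma_X\cdot,\cdots)$. Computing $\nabla_Xk=\partial_Xk+\Gamma_Xk$ with Lemma \ref{local} gives $L_{AX}=\Lambda+L^0_X-p\gamma_X$. Hence $(p+1)\gamma_X=0$, and the claim is proved.

For $Z\in H$, Lemma \ref{local} gives $(\Gamma_XZ)^S=(L_Z-L_Z^0A^{-1})(AX)^S$. So in \eqref{dxi}, where $X$ is a frame vector, $(\nabla_XV_i)^S=C_iX^S$ for some $C_i\in\mathcal C(k)$. Since $k(C_iX^S,X^S,\cdots)=0$, we obtain $\la\nabla_X\xi_V,X\ra=0$. By density this proves Proposition \ref{fields} for $p\ge3$.

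\subsection{Degree two}

View $k$, $k_Z=\nabla_Zk$ and $B_Z=\iota_Z\phi_o$ as skew endomorphisms, with $k(X,Y)=\la kX,Y\ra$. Then $k=AB_x$, and $\xi_V=B_xV=-B_Vx$ in coordinates. By \eqref{shape}, $k_E=kQ=Qk$. For a tensor $T$, put $(k\cdot T)(X_1,\dots)=\sum_iT(\dots,kX_i,\dots)$. This operator is skew-adjoint, so $k\cdot k\cdot T=0$ implies $k\cdot T=0$.

\begin{lem}\label{two}
We have $\nabla_{kZ}Q=[Q,k_Z]$ for all $Z$, and $R(X,Y)E=0$ for all $X,Y\in S$.
\end{lem}
\begin{proof}
We first recall the classical identity $k\cdot R=0$. Put $U(X,Y,Z,W)=(R(X,Y)k)(Z,W)$. Up to sign, $k\cdot R$ is the tensor $T=U(X,Y,Z,W)+U(Z,W,X,Y)$. Substituting $2\nabla_X\phi=R_X^+k$ in \eqref{ricci} gives $T(X,Z,W,Y)+T(X,W,Y,Z)=0$. By the Bianchi identity, $T=0$.

Let $\alpha=\nabla Q=\nabla^3F$ and
\[
c(X,Y,Z)=\la R(X,Y)E,Z\ra=\alpha(X,Y,Z)-\alpha(Y,X,Z).
\]
Since $kE=0$, we have $k\cdot c=0$. So $k\cdot\alpha$ is totally symmetric. Differentiating $\la QkX,X\ra=0$ gives
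\begin{equation}\label{kalpha}
(k\cdot\alpha)(Z,X,X)=\alpha(kZ,X,X)-2\phi(Z,X,QX).
\end{equation}
On $TM\cong T^*M$, the function $|kX|^2$ Poisson commutes with $|X|^2$ by the Killing equation. It commutes with $F$ because $kE=0$. Hence it commutes with the iterated bracket $\la QX,X\ra$. Explicitly,
\[
\alpha(k^2X,X,X)=2\phi(kX,X,QX).
\]
By \eqref{kalpha} this says $(k\cdot\alpha)(kX,X,X)=0$, so $k\cdot k\cdot\alpha=0$. Therefore $k\cdot\alpha=0$, which by \eqref{kalpha} is the first assertion.

Differentiating $k\cdot R=0$ gives $k_E\cdot R=-k\cdot\nabla_ER$. As $k_E$ commutes with $k$, we get $k\cdot k\cdot\nabla_ER=0$, and hence $k_E\cdot R=0$. Since $k_EE=0$, also $k_E\cdot c=0$.

Take complex simultaneous eigenvectors $X_1,X_2,X_3$ of $k$ and $Q$, with eigenvalues $\mu_i$ and $s_i$. If $c(X_1,X_2,X_3)\ne0$, then $\sum\mu_i=\sum s_i\mu_i=0$. On the other hand, the first assertion gives $\mu_1\alpha(X_1,X_2,X_3)=(s_3-s_2)\phi(X_1,X_2,X_3)$. Hence
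\[
\mu_1\mu_2\,c(X_1,X_2,X_3)=\Big(s_3\sum\mu_i-\sum s_i\mu_i\Big)\phi(X_1,X_2,X_3).
\]
So $c(X_1,X_2,X_3)=0$ whenever $\mu_1\mu_2\ne0$.
\end{proof}

In the radial gauge, $\Gamma$ is obtained by integrating $R(E,\cdot)$ along rays. By Lemma \ref{two} and pair symmetry, its $S\times S$ block vanishes. Thus \eqref{dxi} and Lemma \ref{two} give
\begin{equation}\label{horizontal}
\nabla\xi_V=-k_V\quad\text{and}\quad\cL_{\xi_V}Q=0\qquad\text{at }x,\text{ whenever }V\in S_x .
\end{equation}
It suffices to show that $\cL_{\xi_V}Q=0$ for all $V$. Indeed, $g$ is determined equivariantly by $Q$, through $\cL_Eg=2g(Q\cdot,\cdot)$ and $g(o)=g_0$.

Let $\hat Q=A^{-1}QA$ be the coordinate matrix of $Q$. Decompose $\phi_o$ as in Lemma \ref{algebra}. Fix a summand $N_j$, and write $x=x_j+x'$ with $x_j\in N_j$ and $x'\perp N_j$. Then $S=S_j\oplus S'$, where $S_j=B_{x_j}(N_j)$ and $S'$ depends only on $x'$. We treat the two possibilities for $N_j$ separately.

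\medskip\noindent\emph{Case 1: $N_j$ is a Lie algebra, with $[V,W]=B_VW$.} This includes $\dim N_j=3$. Here $[\xi_V,\xi_W]=\xi_{[V,W]}$. By \eqref{horizontal}, the operators $\sum_a[x_j,W]_a\,\cL_{\xi_{e_a}}$, for constant $W\in N_j$, annihilate $Q$. So do their commutators. The commutator of the operators for $W$ and $W'$ is $\sum_aU_a\cL_{\xi_{e_a}}$, where
\[
U=[[x_j,W],[x_j,W']]+[[x_j,[x_j,W]],W']-[[x_j,[x_j,W']],W].
\]
Let $x_j$ be regular, and take a basis of a root plane with $[x_j,W]=\lambda W'$ and $[x_j,W']=-\lambda W$. Then $U=-\lambda^2[W,W']$. These elements span the Cartan subalgebra $H\cap N_j$. So $\cL_{\xi_V}Q=0$ for all $V\in N_j$ at such points, and by density everywhere.

\medskip\noindent\emph{Case 2: $\g(\psi_j)=\so(N_j)$ and $\dim N_j\ge4$,} where $\psi_j=\phi_o|_{N_j}$. Fix $x'$, and let $x_j$ range over a sphere $\mathcal O$ centred at the origin of $N_j$.

We first show that $\hat Q$ preserves $S_j$ and $S'$. For fixed $z\in S'$, let $Y(x_j)\in S_j$ be the $N_j$-component of $\hat Qz$. This is a smooth vector field tangent to $\mathcal O$. By \eqref{horizontal},
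\[
dY(B_{x_j}V)=-B_VY\qquad(V\in S_j).
\]
So $|Y|$ is constant along every $\xi_V$ with $V\in N_j$, and hence constant on $\mathcal O$. Suppose $Y\ne0$. Since $Y\perp x_j$, the map $Y/|Y|$ is homotopic to $x_j/|x_j|$, and so is onto the unit sphere. But taking $V=Y$ shows that $dY$ kills the nonzero tangent vector $B_{x_j}Y$ at every point. This contradicts Sard's theorem. So $Y=0$. The same argument applies to $\hat Q^T$, which proves the assertion.

Let $\bar Q$ be the average of $\hat Q$ under $\SO(N_j)$, and put $\Delta=\sup_{\mathcal O}|\hat Q-\bar Q|$. Each element of $\SO(N_j)$ is a product of flows of the fields $\xi_V$, with $V\in N_j$ and $|V|=1$, of uniformly bounded total time. Therefore
\begin{equation}\label{poincare}
\Delta\le C\sup\{|\cL_{\xi_V}\hat Q|(x):\ x_j\in\mathcal O,\ V\in N_j,\ |V|=1\},
\end{equation}
with $C$ depending only on $\phi_o$.

At a given point only the $H$-component of $V$ contributes, by \eqref{horizontal}. For $V\in H\cap N_j$ we have $\xi_V(x)=0$, so $\cL_{\xi_V}\hat Q=[B_V,\hat Q]$. For $x_j$ in a dense open subset of $\mathcal O$, Lemma \ref{local} shows that $B_V$ has only an $S_j\times S_j$ block. By Lemma \ref{two}, $\hat Q$ commutes with $A^{-1}k_VA=B_V+O(|x|)$. The $S_j\times S_j$ block of $\bar Q$ is scalar, by invariance under the stabiliser of $x_j$. Taking $S_j\times S_j$ blocks therefore gives
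\[
|[B_V,\hat Q]|\le C|x|\,\Delta .
\]
By density and \eqref{poincare}, $\Delta\le C|x|\Delta$, with $C$ independent of $x'$ and $\mathcal O$. Hence $\Delta=0$ for small $|x|$. This completes the proof of Proposition \ref{fields}. \qed

\section{The normal form}\label{normal}

\begin{proof}[Proof of Theorem \ref{killing} and of Theorem \ref{main}, part 2]
In both situations we have a metric for which $k=k_1+k_2$, where $k_1$ and $\star k_2$ are Killing forms vanishing at $o$. In Theorem \ref{killing}, $k_2=0$; otherwise we use Proposition \ref{split}. Write $k_2=\star k_2'$, and let $\phi_o$ and $\chi_o$ be the covariant derivatives of $k_1$ and $k_2'$ at $o$. By Proposition \ref{fields}, the connected group $G$ with Lie algebra $\g$ acts by isometries near $o$, linearly in normal coordinates.

If one of $\phi_o$ and $\chi_o$ vanishes, then $G$ is described by Lemma \ref{algebra}. If neither does, both are forms on $(T_o\Sigma)^\perp$, so $p+1$ and $q+1$ are at most $n-2$. Then $p,q\ge3$, and all the factors in Lemma \ref{algebra} are orthogonal algebras. Any summand for $\phi_o$ meets any summand for $\chi_o$, since their dimensions add up to at least $n+2$. If $N\cap N'\ne0$, then $\so(N)$ and $\so(N')$ generate $\so(N+N')$. So in this case $G=\SO((T_o\Sigma)^\perp)$.

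In all cases $G$ is a product of orthogonal and adjoint groups acting on summands $N_j$. At a principal point $x$, the space $\g x$ is a sum of inequivalent irreducible representations of the stabiliser. These are the spaces $x_j^\perp\cap N_j$ and the root planes. The complement $(\g x)^\perp$ is the fixed space. The symmetric endomorphism $Q$ commutes with the stabiliser. So $Q$, and hence $A$, is scalar on each of these summands and preserves $(\g x)^\perp$.

We claim that there is a vector $\Theta(x)$ such that
\begin{equation}\label{theta}
B\,\Theta(x)=A(x)Bx\qquad\text{for all }B\in\g .
\end{equation}
On an orthogonal summand, take $\Theta_j=a_jx_j$, where $a_j$ is the scalar by which $A$ acts.

On an adjoint summand we may assume, by duality, that $p=2$ and $k=k_1$. Let $V,W,U$ be root vectors whose roots sum to zero, and let $\mu_V,\mu_W,\mu_U$ be their eigenvalues for $k$. Pair $[\xi_V,\xi_W]=\xi_{[V,W]}$ with $U$ and use \eqref{horizontal}. This gives
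\[
(\mu_V+\mu_W+\mu_U)\,\phi(V,W,U)=\mu_U\,(\phi-\phi_o)(V,W,U),
\]
and the same holds with $\mu_V$ or $\mu_W$ on the right. The three eigenvalues are positive multiples of nonzero imaginary numbers with sum zero, so they are not all equal. Hence $\phi=\phi_o$ on this triple, and $(\mu_V+\mu_W+\mu_U)\phi_o(V,W,U)=0$. It follows that $k|_{N_j}=AB_x|_{N_j}$ is a derivation of $N_j$. So it equals $B_{\Theta_j}$ for some $\Theta_j\in N_j$, which gives \eqref{theta}.

Solvability of \eqref{theta} is a closed condition, so it holds at all $x$ near $o$. Requiring $\Theta(x)$ and $x$ to have the same component in the fixed space $N_0$ of $G$ makes the solution unique and linear in $A(x)x$-type data on the right of \eqref{theta}. Thus $\Theta$ is smooth and equivariant, and $d\Theta(0)=I$.

At a principal point, $d\Theta=A$ on $\g x$, and $\g\Theta(x)=\g x$. Also $d\Theta$ preserves the fixed space $(\g x)^\perp$ of the stabiliser. Therefore the invariant tensor $h=g-\Theta^*g_0$ annihilates $\g x$.

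By \eqref{radial} and \eqref{theta}, the frame components of $k_1$ are $\iota_\Theta\phi_o$. The map $A-d\Theta$ takes values in $(\g x)^\perp$, which lies in the kernel of this form. So $k_1=\Theta^*(\iota_x\phi_o)$, and likewise $k_2'=\Theta^*(\iota_x\chi_o)$. These identities extend by density. In the coordinates $\Theta$ we obtain \eqref{linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 3]
Each $\xi\in\g$ is Killing for both $g$ and $g_0$, and has the same dual 1-form $\xi^\flat$ for both. The two covariant derivatives of $\xi^\flat$ agree, since each is determined by $d\xi^\flat$. So the difference of the Levi-Civita connections takes values in $(\g x)^\perp$. This space lies in the kernels of $\iota_x\phi_o$ and $\iota_x\chi_o$. Hence the $g$-covariant derivatives of these forms are $\phi_o$ and $\chi_o$, which are alternating. The Hodge dual of a Killing form is a conformal Killing form.
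\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
In a scale satisfying \eqref{minimal}, the splitting operator of \cite[Section 6.3]{CGS} gives $\mathbb K(o)=c_1\phi+c_2\,X\wedge Y\wedge\nu$. Here $c_1,c_2$ are nonzero constants, and $X,Y$ are the null tractors of the splitting.

If $\nu(o)\ne0$, then $X$ is a contraction of $\mathbb K(o)$. Simplicity gives $X\wedge\mathbb K(o)=0$, so $\phi(o)=0$. Thus exactly one of $\phi(o)$ and $\nu(o)$ is nonzero, and it is decomposable. In the first case $\mathbb K(o)$ is spacelike. In the second it is timelike, since $X\wedge Y$ is. The codimension follows from $T_o\Sigma=\ker\nabla k(o)$.

If $\dim\Sigma\ge2$, then in \eqref{linear} one of $\phi_o,\chi_o$ is zero and the other is a multiple of the volume form of $\R^d$. So $G=\SO(d)$, and we take $\rho$ to be the Euclidean radius on $\R^d$.
\end{proof}

\section{Curves of zeros}\label{curve-sec}

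\begin{proof}[Proof of Theorem \ref{curves}, part 1]
We use one of the twistor 2-forms on $\mathbb{CP}^N$ described in \cite{MS}. Let $\omega=g(J\cdot,\cdot)$ be the K\"ahler form. Choose a Killing field $\xi$ with $\xi(o)\ne0$ and $\nabla\xi(o)=0$. Choose $f$ with $df=-J\xi$ and $f(o)=0$. The Killing identity and the Fubini--Study curvature give, for a suitable constant $c$,
\[
\nabla_X(c\,d\xi)=X\wedge\xi+JX\wedge J\xi+2\omega(X,\xi)\,\omega
=\e_X\xi+\iota_X(\omega\wedge J\xi)+3\,df(X)\,\omega .
\]
So $k=c\,d\xi-3f\omega$ satisfies \eqref{CK}, with $\phi=\omega\wedge J\xi$ and $\nu=\xi$. It vanishes at $o$ and is invariant under the flow of $\xi$. Hence it vanishes along the orbit of $o$, which is a geodesic.

Suppose that $k$ were linear near $o$ for some metric in the conformal class. Since $\nu(o)\ne0$, the form $\chi_o$ would be a nonzero form of degree $n-1$, and so $\g\supset\so(n-1)$. The Weyl tensor at $o$ would then be $\so(n-1)$-invariant, and hence zero. This is false for $\mathbb{CP}^N$ when $N\ge2$.
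\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}, part 2]
By duality we may assume that $\nu(o)=0$. By \eqref{change} and \eqref{minimal}, $\nu$ then vanishes along the zero curve in every scale. Choose an analytic metric and an analytic parametrisation $\sigma(z)$ of the curve with $\sigma(0)=o$, and complexify.

Along a complex null geodesic with velocity $\ell$, equations \eqref{CK}, \eqref{prol} and \eqref{anti} give
\[
\nabla_\ell(\iota_\ell k)=-\e_\ell\,\iota_\ell\nu,\qquad q\nabla_\ell(\iota_\ell\nu)=-R^-_\ell\,\iota_\ell k .
\]
So $\iota_\ell k$ and $\iota_\ell\nu$ vanish on every null geodesic that starts on the complexified curve.

By the Weierstrass preparation theorem,
\[
\operatorname{dist}^2(x,\sigma(z))=\text{unit}\cdot\big((z-s(x))^2+y(x)\big),
\]
with $s$ and $y$ real analytic. Here $s\circ\sigma=\mathrm{id}$, and $y>0$ off the curve. For a real point $x$ off the curve, put $z=s+i\sqrt y$. Then $x$ is joined to $\sigma(z)$ by a null geodesic. By the Gauss lemma, its tangent at $x$ is proportional to $\nabla y-2i\sqrt y\,\nabla s$. Taking imaginary parts, we find $\iota_ek=0$ and $\iota_e\nu=0$ for $e=\nabla s$.

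By \eqref{change} these identities persist when we rescale so that $|e|=1$. Then $\nabla_ee=0$, and
\[
0=\nabla_e(\iota_ek)=\iota_e\e_e\nu=\nu .
\]
So $k$ is a Killing form, and Theorem \ref{killing} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} S.~Armstrong and F.~Leitner, Decomposable conformal holonomy in Riemannian signature, \emph{Math. Nachr.} 285 (2012).
\bibitem{BE} T.~N.~Bailey and M.~G.~Eastwood, Conformal circles and parametrizations of curves in conformal manifolds, \emph{Proc. Amer. Math. Soc.} 108 (1990).
\bibitem{Be} F.~Belgun, Geodesics and submanifold structures in conformal geometry, \emph{J. Geom. Phys.} 91 (2015).
\bibitem{BMO} F.~Belgun, A.~Moroianu and L.~Ornea, Essential points of conformal vector fields, \emph{J. Geom. Phys.} 61 (2011).
\bibitem{CGS} S.~N.~Curry, A.~R.~Gover and D.~Snell, Conformal submanifolds, distinguished submanifolds, and integrability, arXiv:2309.09361.
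\bibitem{Fr} C.~Frances, Local dynamics of conformal vector fields, \emph{Geom. Dedicata} 158 (2012).
\bibitem{FS} H.~Friedrich and B.~G.~Schmidt, Conformal geodesics in general relativity, \emph{Proc. Roy. Soc. London Ser. A} 414 (1987).
\bibitem{GS} A.~R.~Gover and J.~\v Silhan, The conformal Killing equation on forms -- prolongations and applications, \emph{Differential Geom. Appl.} 26 (2008).
\bibitem{Ko} S.~Kobayashi, Fixed points of isometries, \emph{Nagoya Math. J.} 13 (1958).
\bibitem{KKK} P.~Krtou\v s, D.~Kubiz\v n\'ak and I.~Kol\'a\v r, Killing--Yano forms and Killing tensors on a warped space, \emph{Phys. Rev. D} 93 (2016), 024057.
\bibitem{Kr} W.~Kry\'nski, Conformal geodesics and gauged Killing--Yano forms in dimension four, arXiv:2610.41008.
\bibitem{MS} A.~Moroianu and U.~Semmelmann, Twistor forms on K\"ahler manifolds, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 2 (2003).
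\bibitem{Na} P.-A.~Nagy, Skew-symmetric prolongations of Lie algebras and applications, \emph{J. Lie Theory} 23 (2013).
\bibitem{OR} C.~Olmos and S.~Reggiani, The skew-torsion holonomy theorem and naturally reductive spaces, \emph{J. Reine Angew. Math.} 664 (2012).
\bibitem{Se} U.~Semmelmann, Conformal Killing forms on Riemannian manifolds, \emph{Math. Z.} 245 (2003).
\end{thebibliography}

\end{document}
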